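\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\CT}{CT}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{\bf A polynomiality criterion\\ for shifted Plancherel averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto proved that the shifted Plancherel average of a supersymmetric function is a polynomial in the size of the partition, and asked what happens for other symmetric functions. We show that the average of every symmetric function is P-recursive, and that it is a polynomial if and only if it is unchanged when the even power sums are replaced by zero. As an application, a symmetric function is supersymmetric as soon as its second moment, or its variance, is a polynomial. The criterion comes from a congruence modulo large primes, governed by an operator which we diagonalize by Gaussian moments.
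\end{abstract}

\section{Introduction}

\subsection{Partitions}

Our notation is that of \cite{Macdonald, M2017}. We write $|\lambda|$ and $\ell(\lambda)$ for the size and the length of a partition $\lambda$. A partition is \emph{strict} if it has no repeated part, and \emph{odd} if it has no even part. The strict partitions form the set $\SP$, and those of size $n$ form $\SP_n$.

For $\lambda,\mu\in\SP$, the notation $\lambda\supset\mu$ means that $\lambda_i\ge\mu_i$ for all $i$. Let $g^{\lambda/\mu}$ count the ways to grow $\mu$ into $\lambda$ one box at a time through strict partitions. This number is positive if $\lambda\supset\mu$ and zero otherwise. We abbreviate $g^{\lambda/\emptyset}$ to $g^\lambda$, and $x(x-1)\cdots(x-k+1)$ to $x^{\downarrow k}$.

\subsection{Shifted Plancherel measure}

\begin{definition}
The \emph{shifted Plancherel measure} on $\SP_n$, and its deformation on $\SP_{n+m}$ attached to $\mu\in\SP_m$, are the probability measures
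$$
\bP_n(\lambda)=\frac{2^{n-\ell(\lambda)}(g^\lambda)^2}{n!},\qquad
\bP_{\mu,n}(\lambda)=\frac{m!}{(n+m)!}\,2^{n-\ell(\lambda)+\ell(\mu)}\frac{g^\lambda}{g^\mu}\,g^{\lambda/\mu}.
$$
The corresponding averages are denoted by $\bE_n$ and $\bE_{\mu,n}$, so that $\bE_n=\bE_{\emptyset,n}$.
\end{definition}

Let $\Lambda=\bQ[p_1,p_2,p_3,\dots]$ be the algebra of symmetric functions, where the $p_k$ are the power sums. Its subalgebra $\Gamma=\bQ[p_1,p_3,p_5,\dots]$ consists of the \emph{supersymmetric functions}. An element $F\in\Lambda$ is viewed as a function on $\SP$ through $F(\lambda)=F(\lambda_1,\dots,\lambda_{\ell(\lambda)})$. Our starting point is the following result.

\begin{thm}[Matsumoto {\cite[Theorems 1.2 and 1.3]{M2017}}]\label{thm:M}
For $\mu\in\SP$ and $f\in\Gamma$, the average $\bE_{\mu,n}[f]$ is a polynomial in $n$.
\end{thm}

In \cite[\S7.2]{M2017}, Matsumoto asks whether $\bE_n[F]$ is a polynomial when $F\notin\Gamma$. He lists the values
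\begin{equation}\label{eq:values}
\bE_n[p_2]=1,\ 4,\ \tfrac{23}{3},\ 12,\ 17,\ \tfrac{1016}{45}\qquad(n=1,\dots,6),
\end{equation}
and observes that no quadratic polynomial fits them.

\subsection{Arbitrary symmetric functions}

For $F\in\Lambda$, let $F^\circ\in\Gamma$ be obtained by setting $p_2=p_4=\cdots=0$. Define an operator $T$ on $\Lambda$ by
\begin{equation}\label{eq:T}
(TF)(x_1,\dots,x_N)=\sum_{i=1}^N\bigl\{F(x_1,\dots,x_N,x_i,-x_i)-F(x_1,\dots,x_N)\bigr\}.
\end{equation}
For example, $Tp_2=2p_2$ and $T(p_2^2)=4p_2^2+4p_4$. A sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients. Our main theorem removes the hypothesis $f\in\Gamma$ from Theorem~\ref{thm:M} and says exactly when polynomiality survives.

\begin{thm}\label{thm:main}
Let $\mu\in\SP$ and $F\in\Lambda$. The sequence $(\bE_{\mu,n}[F])_{n\ge0}$ is P-recursive. Moreover, the following conditions are equivalent.
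\begin{enumerate}
\item[(i)] $\bE_{\mu,n}[F]$ is a polynomial in $n$.
\item[(ii)] The series $\sum_{n\ge0}\bE_{\mu,n}[F]x^n$ is algebraic over $\bQ(x)$.
\item[(iii)] Only finitely many primes occur in the denominators of the numbers $\bE_{\mu,n}[F]$, $n\ge0$.
\item[(iv)] $\bE_{\mu,n}[TF]=0$ for all $n\ge0$.
\item[(v)] $\bE_{\mu,n}[F]=\bE_{\mu,n}[F^\circ]$ for all $n\ge0$.
\end{enumerate}
\end{thm}

These conditions cannot be replaced by $F\in\Gamma$: in Subsection~\ref{subsec:kernel} we exhibit $F\notin\Gamma$ with $\bE_n[F]=0$ for all $n$. The P-recursiveness comes from an explicit formula for all the averages (Theorem~\ref{thm:CT}). The equivalence comes from the next theorem. For a prime $q$, we call a rational number \emph{$q$-integral} if its denominator is prime to $q$. Congruences modulo $q$ are understood in the ring of such numbers.

\begin{thm}\label{thm:cong}
Let $\mu\in\SP$, $F\in\Lambda$ and $r\ge0$. For every sufficiently large prime $q$, the number $q\,\bE_{\mu,q+r}[F]$ is $q$-integral, and
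$$
q\,\bE_{\mu,q+r}[F]\equiv 2\,\bE_{\mu,r}[TF]\pmod q .
$$
\end{thm}

The factor $5$ in the last denominator of \eqref{eq:values} is an instance of this congruence, with $q=5$ and $r=1$.

\subsection{Converse theorems}

Although the first moment for one $\mu$ does not detect supersymmetry, the second moment does.

\begin{thm}\label{thm:second}
Fix $\mu\in\SP$. For $F\in\Lambda$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $F$ is supersymmetric.
\item[(ii)] $\bE_{\mu,n}[F^2]$ is a polynomial in $n$.
\item[(iii)] The variance $\bE_{\mu,n}[F^2]-\bE_{\mu,n}[F]^2$ is a polynomial in $n$.
\end{enumerate}
\end{thm}

In particular, $\Gamma$ contains every subalgebra of $\Lambda$ on which $\bE_n$ is a polynomial in $n$. We also settle the question for the power-sum, Schur and monomial bases.

\begin{thm}\label{thm:bases}
Fix $\mu\in\SP$, and let $\nu$ be any partition.
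\begin{enumerate}
\item[(i)] $\bE_{\mu,n}[p_\nu]$ is a polynomial in $n$ if and only if $\nu$ is odd.
\item[(ii)] $\bE_{\mu,n}[s_\nu]$ is a polynomial in $n$ if and only if $\nu=(k,k-1,\dots,1)$ for some $k\ge0$.
\item[(iii)] $\bE_{\mu,n}[m_\nu]$ is a polynomial in $n$ if and only if $\nu$ is empty or consists of one odd part.
\end{enumerate}
\end{thm}

If polynomiality is required for all $\mu$ at once, the assumption of symmetry can be replaced by a growth condition.

\begin{thm}\label{thm:growth}
Let $\varphi:\SP\to\bQ$ satisfy $|\varphi(\lambda)|\le C(1+|\lambda|)^K$ for some constants $C,K$. Then $\bE_{\mu,n}[\varphi]$ is a polynomial in $n$ for every $\mu\in\SP$ if and only if $\varphi$ is a supersymmetric function.
\end{thm}

\subsection{Related research and the aim}

For the ordinary Plancherel measure, polynomiality theorems for contents and hook lengths were proved by Stanley \cite{Stanley2010}, and Olshanski \cite{Olshanski} treated them with shifted symmetric functions. For strict partitions, Han and Xiong proved the polynomiality of content evaluations \cite{HX1}, and then of hook--content evaluations \cite{HX2}, for every $\mu$. Matsumoto \cite{M2017} showed that the result on contents is equivalent to Theorem~\ref{thm:M}. All of these results are sufficient conditions. Theorem~\ref{thm:growth} shows that the statistics on strict partitions treated in \cite{HX2} also lie in $\Gamma$, as must any statistic of polynomial growth for which such a theorem holds.

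The closest work on non-polynomial averages concerns particular statistics under the ordinary Plancherel measure. Schachinger \cite{Schachinger} obtained exact formulas, recurrences and asymptotics for the expected sum of hook lengths and the expected side of the Durfee square. Han and Xiong \cite{HX3} recently did so for the number of boxes with a given hook length. These statistics are sums over boxes, and they are handled by interpolation in bases such as $\prod_j(x^2-j^2)$. We borrow this basis for Example~\ref{ex:one}. In the shifted case, the limit shape (see \cite{Ivanov2006}) suggests that $\bE_n[p_{2k}]$ has order $n^{k+1/2}$ and hence is not a polynomial. Leading asymptotics cannot decide the general question, because leading terms may cancel.

Our aim is to treat all symmetric functions, including products of any number of power sums. We know of no earlier necessary and sufficient condition of this kind. The vertex operator used for the explicit formula is due to Jing \cite{Jing}, and the same calculus underlies Matsumoto's Pfaffian formula for correlation functions \cite{M2005}. The partitions that contribute to our congruence are the ones of $q$-bar weight one, familiar from the block theory of spin characters \cite{Olsson}, although we use nothing from that theory. The implication (v)$\Rightarrow$(i) of Theorem~\ref{thm:main} is Theorem~\ref{thm:M}. Theorem~\ref{thm:growth} is a short deduction from two formulas of \cite{M2017}.

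\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the known results that we need. Section~\ref{sec:CT} contains the explicit formula and the proof of P-recursiveness. We prove Theorem~\ref{thm:cong} in Section~\ref{sec:cong} and diagonalize $T$ in Section~\ref{sec:eigen}. These two steps are combined in Section~\ref{sec:poly} to prove Theorems~\ref{thm:main}, \ref{thm:second} and~\ref{thm:bases}. Theorem~\ref{thm:growth} is proved in Section~\ref{sec:growth}, and Section~\ref{sec:open} lists two open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schur $Q$-functions}

Let $Q_\lambda\in\Gamma$ be the Schur $Q$-function and $P^*_\mu\in\Gamma$ the factorial Schur $P$-function. Let $\epsilon:\Gamma\to\bQ$ be the algebra homomorphism with $\epsilon(p_1)=1$ and $\epsilon(p_k)=0$ for $k>1$. In the next proposition, (i) and (ii) are classical \cite[III.8]{Macdonald}. For (iii), see \cite{Ivanov1999} or \cite[Proposition 2.6]{M2017}.

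\begin{prop}\label{prop:known}
\begin{enumerate}
\item[(i)] $p_1^n=\sum_{\lambda\in\SP_n}2^{-\ell(\lambda)}g^\lambda Q_\lambda$, and $\epsilon(Q_\lambda)=2^ng^\lambda/n!$ for $\lambda\in\SP_n$.
\item[(ii)] $\displaystyle g^\lambda=\frac{|\lambda|!}{\prod_i\lambda_i!}\prod_{i<j\le\ell(\lambda)}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}$.
\item[(iii)] $P^*_\mu(\lambda)=|\lambda|^{\downarrow|\mu|}\,g^{\lambda/\mu}/g^\lambda$.
\end{enumerate}
\end{prop}

By (iii), the deformed averages reduce to undeformed ones. For $\mu\in\SP_m$,
\begin{equation}\label{eq:reduce}
\bE_{\mu,n}[F]=\frac{2^{\ell(\mu)-m}}{g^\mu\binom{n+m}{m}}\,\bE_{n+m}[P^*_\mu F].
\end{equation}

\begin{lemma}\label{lem:dense}
If $G\in\Lambda$ is nonzero and $\mu\in\SP$, then $G(\lambda)\ne0$ for some strict partition $\lambda\supset\mu$.
\end{lemma}

\begin{proof}
Take $N>\max(\deg G,\ell(\mu))$, so that $G(x_1,\dots,x_N)\neq0$. After the invertible substitution $x_i=\mu_i+k_i+k_{i+1}+\cdots+k_N$, we have a nonzero polynomial in $k_1,\dots,k_N$. It is nonzero at some positive integers $k_i$, and the corresponding $x_i$ form a strict partition containing $\mu$.
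\end{proof}

\subsection{P-recursive sequences and algebraic series}

P-recursive sequences are closed under linear combinations, shifts, termwise products and Cauchy products \cite[\S6.4]{EC2}. We use two further theorems.

\emph{Lipshitz's theorem} \cite{Lipshitz}. If a rational function over $\bQ$ in $t_0,\dots,t_N$ is regular at the origin, then its Taylor coefficients at the monomials $(t_0\cdots t_N)^j$, $j\ge0$, form a P-recursive sequence.

\emph{Eisenstein's theorem} \cite[Part VIII, Chapter 3]{PS}. If $\sum_na_nx^n\in\bQ[[x]]$ is algebraic over $\bQ(x)$, then there is an integer $A\ge1$ with $A^na_n\in\bZ$ for all $n\ge1$.

\section{A constant term formula}\label{sec:CT}

\subsection{Vertex operators}

Define operators $B_j$ $(j\in\bZ)$ on $\Gamma$ by
$$
B(z)=\sum_{j\in\bZ}B_jz^j=\exp\Bigl(2\sum_{k\ \mathrm{odd}}\frac{p_kz^k}{k}\Bigr)\exp\Bigl(-\sum_{k\ \mathrm{odd}}z^{-k}\frac{\partial}{\partial p_k}\Bigr).
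$$
They satisfy the following relations \cite{Jing}:
\begin{equation}\label{eq:clifford}
B_jB_k+B_kB_j=2(-1)^k\delta_{j+k,0},\qquad
B_{\lambda_1}\cdots B_{\lambda_{\ell(\lambda)}}1=Q_\lambda\quad(\lambda\in\SP).
\end{equation}

\begin{lemma}\label{lem:number}
For $k\ge1$, put $N_k=\frac12(-1)^kB_kB_{-k}$. Then $N_kQ_\lambda=Q_\lambda$ if $k$ is a part of $\lambda$, and $N_kQ_\lambda=0$ otherwise.
\end{lemma}

\begin{proof}
By \eqref{eq:clifford}, $N_kB_j-B_jN_k=\delta_{jk}B_j$ for $j\ge1$. Also $N_k1=0$, since $B(z)1$ has no negative powers of $z$. Now apply $N_k$ to $B_{\lambda_1}\cdots B_{\lambda_{\ell(\lambda)}}1$.
\end{proof}

\subsection{The formula}

Fix $l\ge1$ and put
$$
\Delta=\prod_{1\le i<j\le2l}\frac{1-z_j/z_i}{1+z_j/z_i},\qquad u=\sum_{i=1}^{2l}z_i,\qquad v=\sum_{i=1}^{2l}z_i^{-1}.
$$
We expand $\Delta$ as a power series in the ratios $t_i=z_{i+1}/z_i$ $(1\le i<2l)$, and write $\CT$ for the constant term in these ratios. Note that $uv$ is a Laurent polynomial in the $t_i$. Let $L_n(x)=\sum_{j=0}^n\binom nj(-x)^j/j!$ be the Laguerre polynomial.

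\begin{thm}\label{thm:CT}
Let $a_1,\dots,a_l$ be functions from the positive integers to $\bQ$, and put $A_s(t)=\sum_{k\ge1}a_s(k)t^k$. Then
$$
\bE_n\Bigl[\prod_{s=1}^l\sum_{i=1}^{\ell(\lambda)}a_s(\lambda_i)\Bigr]
=2^{-l}\CT\Bigl[\Delta\cdot\prod_{s=1}^lA_s(-t_{2s-1})\cdot L_n(2uv)\Bigr].
$$
In particular, the choice $a_s(k)=k^{\nu_s}$ gives $\bE_n[p_\nu]$ for any partition $\nu$ of length $l$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:known} (i) and Lemma~\ref{lem:number}, the number $\epsilon(N_{k_1}\cdots N_{k_l}p_1^n)$ is the $\bP_n$-probability that $k_1,\dots,k_l$ are all parts of $\lambda$. Hence the left side of the theorem is
\begin{equation}\label{eq:sumk}
2^{-l}\sum_{k_1,\dots,k_l\ge1}\ \prod_{s=1}^l(-1)^{k_s}a_s(k_s)\cdot\epsilon\bigl(B_{k_1}B_{-k_1}\cdots B_{k_l}B_{-k_l}p_1^n\bigr),
\end{equation}
where only finitely many terms are nonzero.

The second exponential in $B(z)$ is the substitution $p_k\mapsto p_k-z^{-k}$. It multiplies the first exponential in $B(z')$ by $(1-z'/z)/(1+z'/z)$. Therefore
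$$
\epsilon\bigl(B(z_1)\cdots B(z_{2l})p_1^n\bigr)=\Delta\,e^{2u}(1-v)^n .
$$
In \eqref{eq:sumk} we need the coefficient of $\prod_st_{2s-1}^{-k_s}$ in this series. That monomial has total degree zero in the $z_i$, and so does $\Delta$. We may thus replace $e^{2u}(1-v)^n$ by its component of degree zero, which is
$$
\sum_{j=0}^n\frac{(2u)^j}{j!}\binom nj(-v)^j=L_n(2uv).
$$
The required coefficient is then $\CT[\Delta\,L_n(2uv)\prod_st_{2s-1}^{k_s}]$. Summing over the $k_s$ gives the formula.
\end{proof}

\begin{corollary}\label{cor:Prec}
For all $\mu\in\SP$ and $F\in\Lambda$, the sequence $\bE_{\mu,n}[F]$ is P-recursive.
\end{corollary}

\begin{proof}
By \eqref{eq:reduce} and linearity, we may assume that $\mu=\emptyset$ and $F=p_\nu$ with $l=\ell(\nu)\ge1$. Each $A_s(t)=\sum_kk^{\nu_s}t^k$ is rational. So $R=2^{-l}\Delta\prod_sA_s(-t_{2s-1})$ is a rational function of the $t_i$, regular at the origin. Moreover, $M=t_1\cdots t_{2l-1}\,uv$ is a polynomial in the $t_i$.

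The number $c_j=\CT[R\,(uv)^j]$ is the coefficient of $(t_0t_1\cdots t_{2l-1})^j$ in $R/(1-t_0M)$. Hence $(c_j)$ is P-recursive by Lipshitz's theorem. Theorem~\ref{thm:CT} says that
$$
\sum_{n\ge0}\bE_n[p_\nu]\frac{x^n}{n!}=e^x\sum_{j\ge0}\frac{(-2)^jc_j}{(j!)^2}x^j,
$$
and the closure properties finish the proof.
\end{proof}

\subsection{An example}

For a power series $C(x)=\sum_jC_jx^j$, write $\mathcal L_n[C]=\sum_{j}\binom nj C_j/j!$.

\begin{example}\label{ex:one}
For $s\ge1$, consider the linear combination of even power sums
$$
G_s=\frac{4}{2^s(2s)!}\sum_i\prod_{j=0}^{s-1}(x_i^2-j^2).
$$
We claim that
\begin{equation}\label{eq:Gs}
\bE_n[G_s]=\mathcal L_n\bigl[x^s\sqrt{1+8x}\,\bigr].
\end{equation}
Take $l=1$ in Theorem~\ref{thm:CT} and put $t=-t_1$. Then $\Delta=(1+t)/(1-t)$ and $uv=-(1-t)^2/t$. Since
$$
\prod_{j=0}^{s-1}(k^2-j^2)=\frac{(2s)!}{2}\Bigl\{\binom{k+s}{2s}+\binom{k+s-1}{2s}\Bigr\},
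$$
we have $A_1(t)=2^{1-s}t^s(1+t)(1-t)^{-2s-1}$. Thus $\bE_n[G_s]=\mathcal L_n[\sum_{i\ge0}2^ib_ix^{s+i}]$, where $b_i$ is the coefficient of $t^i$ in $(1+t)^2(1-t)^{2i-2}$. Writing $(1+t)^2=(1-t)^2+4t$ gives
$$
\sum_ib_ix^i=(1+4x)\sum_i\binom{2i}{i}(-x)^i=\sqrt{1+4x},
$$
which proves \eqref{eq:Gs}. As $G_1=p_2$, we obtain in particular
$$
\bE_n[p_2]=\sum_{j=1}^n\frac{8^{j-1}}{j!}\binom{1/2}{j-1}\binom nj ,
$$
in agreement with \eqref{eq:values}.
\end{example}

\section{A congruence}\label{sec:cong}

\subsection{The operator $T$}

Adjoining the variables $t,-t$ leaves the odd power sums unchanged and adds $2t^{2k}$ to $p_{2k}$. So for $F\in\Lambda$ we can write
$$
F(x,t,-t)-F(x)=\sum_{k\ge1}t^{2k}F_k(x)
$$
with finitely many nonzero $F_k\in\Lambda$. Hence \eqref{eq:T} does define an element $TF=\sum_kp_{2k}F_k$ of $\Lambda$. Furthermore,
\begin{equation}\label{eq:Tlinear}
T(fF)=f\,TF\qquad(f\in\Gamma,\ F\in\Lambda).
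\end{equation}

\subsection{Residues of the measure}

By Proposition~\ref{prop:known} (ii), we have $\bP_n(\lambda)=n!\,W(\lambda)$, where
\begin{equation}\label{eq:W}
W(\lambda)=\frac{2^{|\lambda|-\ell(\lambda)}}{\prod_i(\lambda_i!)^2}\prod_{i<j\le\ell(\lambda)}\Bigl(\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\Bigr)^2 .
\end{equation}
This expression does not depend on the order of the parts.

\begin{lemma}\label{lem:residue}
Let $r\ge0$, let $q>2r$ be an odd prime, and let $\lambda\in\SP_{q+r}$. Then $q^2W(\lambda)$ is $q$-integral. It is congruent to $0$ modulo $q$ except in the following disjoint cases, in each of which $\kappa\in\SP_r$ is determined by $\lambda$.
\begin{enumerate}
\item[(a)] $\lambda=\kappa\cup(q-k,k)$, where $1\le k\le(q-1)/2$ and $k$ is not a part of $\kappa$. Then $q^2W(\lambda)\equiv2W(\kappa)$.
\item[(b)] $\lambda$ is obtained by adding $q$ to one part of $\kappa$. Then $q^2W(\lambda)\equiv2W(\kappa)$.
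\item[(c)] $\lambda=\kappa\cup(q)$. Then $q^2W(\lambda)\equiv W(\kappa)$.
\end{enumerate}
Conversely, each of these constructions produces an element of $\SP_{q+r}$ from any $\kappa\in\SP_r$.
\end{lemma}

\begin{proof}
The last assertion holds because every part of $\kappa$ is less than $q/2$.

Since $|\lambda|<2q$, the prime $q$ can enter the denominator of \eqref{eq:W} only through two parts with sum $q$, or through a part which is at least $q$. Two different pairs with sum $q$ would be disjoint, because $\lambda$ is strict. So at most one such pair or part exists. If there is none, then $W(\lambda)$ is $q$-integral.

Suppose that there is a pair, so that $\lambda$ is as in (a). Then
$$
q^2W(\lambda)=W(\kappa)\,\frac{2^{q-2}(q-2k)^2}{(k!\,(q-k)!)^2}\prod_i\Bigl(\frac{(k-\kappa_i)(q-k-\kappa_i)}{(k+\kappa_i)(q-k+\kappa_i)}\Bigr)^2 .
$$
The integers $k\pm\kappa_i$ are prime to $q$, so every factor of the last product is congruent to $1$. Wilson's theorem gives $k!\,(q-k)!\equiv\pm k$. Hence $q^2W(\lambda)\equiv2^qW(\kappa)\equiv2W(\kappa)$.

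Suppose next that $\lambda=(q+a)\cup\eta$ with $0\le a\le r$ and $\eta\in\SP_{r-a}$. Then
$$
q^2W(\lambda)=W(\eta)\,\frac{2^{q+a-1}}{((q+a)!/q)^2}\prod_i\Bigl(\frac{q+a-\eta_i}{q+a+\eta_i}\Bigr)^2
\equiv W(\eta)\,\frac{2^{a}}{(a!)^2}\prod_i\Bigl(\frac{a-\eta_i}{a+\eta_i}\Bigr)^2,
$$
because $(q+a)!/q\equiv-a!$. If $a$ is a part of $\eta$, the right side is $0$. If $a=0$, it is $W(\eta)$, which is case (c). Otherwise it is $2W(\eta\cup(a))$, which is case (b).
\end{proof}

\subsection{Proof of the congruence}

\begin{prop}\label{prop:cong}
Let $F\in\Lambda$ be nonzero and $r\ge0$. Let $q>\max(2r,\deg F+1)$ be an odd prime such that $F$, as a polynomial in the power sums, has $q$-integral coefficients. Then $q\,\bE_{q+r}[F]$ is $q$-integral and congruent to $2\,\bE_r[TF]$ modulo $q$.
\end{prop}

\begin{proof}
For $\kappa\in\SP_r$, put $f_\kappa(t)=F(\kappa_1,\dots,\kappa_{\ell(\kappa)},t,-t)$. This is an even polynomial of degree less than $q-1$ with $q$-integral coefficients, and $f_\kappa(0)=F(\kappa)$. In case (a) of Lemma~\ref{lem:residue} we have $F(\lambda)\equiv f_\kappa(k)$. In cases (b) and (c) we have $F(\lambda)\equiv f_\kappa(0)$. Therefore
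$$
q^2\sum_{\lambda\in\SP_{q+r}}W(\lambda)F(\lambda)\equiv\sum_{\kappa\in\SP_r}W(\kappa)S_\kappa,
$$
where
$$
S_\kappa=f_\kappa(0)+2\sum_{k=1}^{(q-1)/2}f_\kappa(k)-2\sum_{i=1}^{\ell(\kappa)}\bigl\{f_\kappa(\kappa_i)-f_\kappa(0)\bigr\}.
$$
The first two terms together form the sum of $f_\kappa$ over a complete system of residues modulo $q$. This sum is congruent to $0$, since $\deg f_\kappa<q-1$. Thus $S_\kappa\equiv-2(TF)(\kappa)$. Multiplying by $(q+r)!/q\equiv-r!$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cong}]
We may assume $F\neq0$. Put $m=|\mu|$, and apply Proposition~\ref{prop:cong} to $P^*_\mu F$ and $r+m$. By \eqref{eq:Tlinear}, for all large primes $q$,
$$
q\,\bE_{q+r+m}[P^*_\mu F]\equiv2\,\bE_{r+m}[P^*_\mu\,TF].
$$
For large $q$, the integers $g^\mu$ and $\binom{q+r+m}{m}\equiv\binom{r+m}{m}$ are prime to $q$. The theorem now follows from \eqref{eq:reduce}.
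\end{proof}

\section{Eigenfunctions of $T$}\label{sec:eigen}

\subsection{A Gaussian transform}

Let $\Lambda_d$ be the $\Gamma$-span of the products of exactly $d$ even power sums. Then $\Lambda=\bigoplus_{d\ge0}\Lambda_d$ is a grading of the algebra $\Lambda$. We have $\Lambda_0=\Gamma$, and $F^\circ$ is the component of $F$ in $\Lambda_0$. The \emph{top component} of $F\ne0$ is its nonzero component with the largest $d$.

For $x=(x_1,\dots,x_N)$ and $y=(y_1,\dots,y_N)$, let $F(x;y)$ be the image of $F$ under the substitution
$$
p_k\mapsto\sum_ix_i^k\quad(k\text{ odd}),\qquad p_k\mapsto\sum_iy_ix_i^k\quad(k\text{ even}).
$$
If $H\in\Lambda_d$, then $H(x;y)$ is homogeneous of degree $d$ in $y$.

\begin{definition}
Let $Y_1,Y_2,\dots$ be the squares of independent standard Gaussian random variables, and let $\sM$ denote the expectation with respect to them. For $F\in\Lambda$, put
$$
(\cG F)(x_1,\dots,x_N)=\sM\bigl[F(x_1,\dots,x_N;Y_1,\dots,Y_N)\bigr].
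$$
\end{definition}

\begin{lemma}\label{lem:triangular}
The map $\cG$ is a $\Gamma$-linear operator on $\Lambda$, and it is the identity on $\Gamma$. If $H\in\Lambda_d$ with $d\ge1$, then $\cG H-H\in\bigoplus_{1\le e<d}\Lambda_e$.
\end{lemma}

\begin{proof}
Odd power sums do not involve $y$, so they can be taken out of the expectation. The $j$-th cumulant of $Y_i$ is $2^{j-1}(j-1)!$. By independence and the moment--cumulant formula,
$$
\cG(p_{2a_1}\cdots p_{2a_d})=\sum_\pi\prod_{I\in\pi}2^{|I|-1}(|I|-1)!\;p_{2a_I},\qquad a_I=\sum_{j\in I}a_j,
$$
where $\pi$ runs over the set partitions of $\{1,\dots,d\}$. The partition into singletons contributes $p_{2a_1}\cdots p_{2a_d}$. Every other $\pi$ has between $1$ and $d-1$ blocks.
\end{proof}

\subsection{Diagonalization}

\begin{prop}\label{prop:eigen}
\begin{enumerate}
\item[(i)] If $H\in\Lambda_d$, then $T\cG H=2d\,\cG H$.
\item[(ii)] Suppose that the top component of $F$ lies in $\Lambda_D$. Then
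\begin{equation}\label{eq:decomp}
F=\sum_{d=0}^D\cG H_d\qquad\text{with } H_d\in\Lambda_d,
\end{equation}
where $\cG H_0=H_0=F^\circ$ and $H_D$ is the top component of $F$.
\end{enumerate}
\end{prop}

\begin{proof}
(i): The value $(\cG H)(x,x_i,-x_i)$ is obtained from $\sM[H(x;Y)]$ by replacing $Y_i$ with $Y_i+Y_{N+1}+Y_{N+2}$. These are chi-square variables with one and three degrees of freedom, and their $k$-th moments are $(2k-1)!!$ and $(2k+1)!!$. The difference of the two moments is $2k\,(2k-1)!!$. Hence, for every polynomial $h$,
$$
\sM[h(Y_i+Y_{N+1}+Y_{N+2})]-\sM[h(Y_i)]=2\,\sM[Y_ih'(Y_i)].
$$
Apply this with the other $Y_j$ $(j\le N)$ held fixed, and sum over $i$. By Euler's identity for homogeneous polynomials,
$$
(T\cG H)(x)=2\,\sM\Bigl[\sum_{i=1}^NY_i\frac{\partial H}{\partial y_i}(x;Y)\Bigr]=2d\,(\cG H)(x).
$$

(ii): We use induction on $D$, the case $D=0$ being trivial. Let $D\ge1$ and let $H_D$ be the top component of $F$. By Lemma~\ref{lem:triangular}, $F-\cG H_D$ lies in $\bigoplus_{d<D}\Lambda_d$, and its component in $\Lambda_0$ is still $F^\circ$.
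\end{proof}

For instance, $\cG(p_2^2)=p_2^2+2p_4$ is an eigenfunction with eigenvalue $4$.

\section{Polynomiality}\label{sec:poly}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Corollary~\ref{cor:Prec}. For the equivalence we may assume $F\neq0$.

(i)$\Rightarrow$(ii): The generating series of a polynomial sequence is rational.

(ii)$\Rightarrow$(iii): This follows from Eisenstein's theorem.

(iii)$\Rightarrow$(iv): Fix $r\ge0$. For all large primes $q$, the number $\bE_{\mu,q+r}[F]$ is $q$-integral. Theorem~\ref{thm:cong} then gives $\bE_{\mu,r}[TF]\equiv0\pmod q$. A rational number with this property for infinitely many primes is zero.

(iv)$\Rightarrow$(v): If $F$ satisfies (iv), then all averages of $TF$ are zero, so $TF$ satisfies (iii). By the previous step, $TF$ satisfies (iv). Repeating the argument, we get $\bE_{\mu,n}[T^kF]=0$ for all $k\ge1$ and $n\ge0$. With the decomposition \eqref{eq:decomp}, Proposition~\ref{prop:eigen} (i) turns this into
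$$
\sum_{d=1}^D(2d)^k\,\bE_{\mu,n}[\cG H_d]=0\qquad(k=1,2,\dots).
$$
The matrix $((2d)^k)_{1\le k,d\le D}$ is invertible, so
\begin{equation}\label{eq:vanish}
\bE_{\mu,n}[\cG H_d]=0\qquad(1\le d\le D,\ n\ge0).
\end{equation}
Since $\cG H_0=F^\circ$, condition (v) follows.

(v)$\Rightarrow$(i): Apply Theorem~\ref{thm:M} to $F^\circ$.
\end{proof}

\subsection{Positivity}

The Gaussian form of the eigenfunctions gives a test for non-polynomiality that involves only the top component.

\begin{prop}\label{prop:positive}
Let $F\in\Lambda\setminus\Gamma$ have top component $H$. Suppose that, for one of the two signs, $\pm H(\lambda;y)\ge0$ for all $\lambda\in\SP$ and all $y_1,\dots,y_{\ell(\lambda)}\ge0$. Then there is no $\mu\in\SP$ for which $\bE_{\mu,n}[F]$ is a polynomial in $n$.
\end{prop}

\begin{proof}
Replacing $F$ by $-F$ if necessary, we may take the sign $+$. Then $(\cG H)(\lambda)=\sM[H(\lambda;Y)]\ge0$ for all $\lambda\in\SP$. By Lemma~\ref{lem:triangular}, $\cG H\ne0$. By Lemma~\ref{lem:dense}, $(\cG H)(\lambda)>0$ for some $\lambda\supset\mu$. For $n=|\lambda|-|\mu|$ we have $\bP_{\mu,n}(\lambda)>0$, and hence $\bE_{\mu,n}[\cG H]>0$. If the average of $F$ were a polynomial, this would contradict \eqref{eq:vanish} with $d=D\ge1$.
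\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
By Theorem~\ref{thm:M}, (i) implies (ii) and (iii).

(ii)$\Rightarrow$(i): Suppose that $F\notin\Gamma$, and let $H$ be its top component. Then $F^2\notin\Gamma$, and its top component $H^2$ satisfies $H^2(\lambda;y)=H(\lambda;y)^2\ge0$. By Proposition~\ref{prop:positive}, (ii) fails.

(iii)$\Rightarrow$(ii): Let $V(n)$ be the variance. It is a polynomial with rational values, so its coefficients are rational. Fix $r\ge0$. For large primes $q$, Theorem~\ref{thm:cong} applied to $F^2$ and to $F$ gives
$$
0\equiv q^2V(q+r)=q\cdot q\,\bE_{\mu,q+r}[F^2]-\bigl(q\,\bE_{\mu,q+r}[F]\bigr)^2\equiv-4\,\bE_{\mu,r}[TF]^2\pmod q .
$$
Thus $\bE_{\mu,r}[TF]=0$ for all $r$. By Theorem~\ref{thm:main}, $\bE_{\mu,n}[F]$ is a polynomial in $n$. So is $\bE_{\mu,n}[F^2]=V(n)+\bE_{\mu,n}[F]^2$.
\end{proof}

\subsection{Classical bases}

\begin{proof}[Proof of Theorem~\ref{thm:bases}]
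In each case we show that the function lies in $\Gamma$ exactly for the stated $\nu$, and that otherwise its top component has constant sign. Theorem~\ref{thm:M} and Proposition~\ref{prop:positive} then apply.

(i): The function $p_\nu$ is its own top component, and $p_\nu(\lambda;y)\ge0$ for $y\ge0$. It lies in $\Gamma$ exactly when $\nu$ is odd.

(ii): Let $\delta$ be the $2$-core of $\nu$. It is the staircase partition that remains when dominoes are removed from $\nu$ for as long as possible. Write $|\nu|=|\delta|+2w$. By the Murnaghan--Nakayama rule,
$$
2a\,\frac{\partial s_\nu}{\partial p_{2a}}=\sum_\eta(-1)^{\mathrm{ht}(\nu/\eta)}s_\eta,
$$
where $\nu/\eta$ runs over the border strips of size $2a$, and $\mathrm{ht}$ is the number of rows minus one. Removing such a strip preserves the $2$-core. (See \cite[I.1, Example 8, and I.3, Example 11]{Macdonald}.) Hence a monomial of $s_\nu$ in the power sums can have even part $p_{2a_1}\cdots p_{2a_d}$ only if $a_1+\cdots+a_d\le w$. In particular $s_\delta\in\Gamma$. Also $d\le w$, with equality only for the even part $p_2^w$.

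Now $(2\,\partial/\partial p_2)^ws_\nu$ is a sum of terms $\pm s_\delta$, one for each way of reducing $\nu$ to $\delta$ by removing dominoes. The sign is given by the parity of the number of vertical dominoes. This is the parity of the number of boxes of $\nu/\delta$ in even rows, so it is the same for all terms. Therefore the top component of $s_\nu$ is $c\,p_2^ws_\delta$ with $c\ne0$. It lies in $\Gamma$ only if $w=0$. It has constant sign because $s_\delta(\lambda;y)=s_\delta(\lambda)\ge0$.

(iii): By M\"obius inversion on set partitions, $m_\nu$ is a positive multiple of
$$
\sum_\pi\prod_{I\in\pi}(-1)^{|I|-1}(|I|-1)!\;p_{\nu_I},\qquad\nu_I=\sum_{j\in I}\nu_j,
$$
where $\pi$ runs over the set partitions of $\{1,\dots,\ell(\nu)\}$. Suppose that $\nu$ has $a$ even parts and $b$ odd parts. A block $I$ with $\nu_I$ even contains an even part or two odd parts. So there are at most $D=a+\lfloor b/2\rfloor$ such blocks. The bound is attained exactly when $\pi$ consists of $\lfloor b/2\rfloor$ pairs of odd parts together with singletons. All these terms have the sign $(-1)^{\lfloor b/2\rfloor}$. Thus the top component lies in $\Lambda_D$ and has constant sign. Finally, $D=0$ if and only if $a=0$ and $b\le1$.
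\end{proof}

\subsection{A non-supersymmetric function with zero averages}\label{subsec:kernel}

We use the notation of Example~\ref{ex:one} and put $\vartheta=x\,d/dx$. The identity $n\binom nj=j\binom nj+(j+1)\binom n{j+1}$ gives
$$
n\,\mathcal L_n[C]=\mathcal L_n[\vartheta C+\vartheta^2(xC)].
$$
For $C=x(1+8x)^{5/2}=(x+16x^2+64x^3)\sqrt{1+8x}$, differentiation yields
$$
\vartheta C+\vartheta^2(xC)=(x+40x^2+388x^3+1296x^4)\sqrt{1+8x}.
$$
Since $p_1=n$ on $\SP_n$, it follows from \eqref{eq:Gs} that the function
$$
F=p_1(G_1+16G_2+64G_3)-(G_1+40G_2+388G_3+1296G_4)
$$
satisfies $\bE_n[F]=0$ for all $n$. For instance, it takes the values $-7$ and $14$ at $(3)$ and $(2,1)$, which have probabilities $\frac23$ and $\frac13$. As $F\ne0$ and $F^\circ=0$, it is not supersymmetric.

For $\mu=(3)$, condition (v) of Theorem~\ref{thm:main} fails at $n=0$, so $\bE_{(3),n}[F]$ is not a polynomial. Polynomiality can therefore depend on $\mu$.

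\section{Functions of polynomial growth}\label{sec:growth}

Let $\cO$ be the set of odd partitions with no part equal to $1$. We use the functions $\fp_\rho\in\Gamma$ of \cite[\S3]{M2017}, and only the following three properties \cite[Proposition 3.2, Theorems 4.2 and 4.4]{M2017}. For $\rho,\sigma\in\cO$,
\begin{gather}
\fp_\rho(\lambda)=0\quad\text{if }|\lambda|<|\rho|,\label{eq:fp1}\\
\bE_{\mu,n}[\fp_\rho]=\fp_\rho(\mu),\label{eq:fp2}\\
\bE_n[\fp_\rho\fp_\sigma]=\delta_{\rho\sigma}\,2^{|\rho|-\ell(\rho)}z_\rho\,n^{\downarrow|\rho|},\label{eq:fp3}
\end{gather}
where $z_\rho\ge1$ is the order of the centralizer of a permutation of cycle type $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
One direction is Theorem~\ref{thm:M}. For the other, suppose that $\bE_{\mu,n}[\varphi]$ is a polynomial in $n$ for every $\mu$.

The number of $\rho\in\cO$ with $|\rho|\le N$ equals the number of odd partitions of $N$, which is $|\SP_N|$. By \eqref{eq:fp3}, the corresponding $\fp_\rho$ form an orthogonal basis of the functions on $\SP_N$. So there are rational numbers $c_\rho(N)$ with
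$$
\varphi=\sum_{\rho\in\cO,\ |\rho|\le N}c_\rho(N)\,\fp_\rho\qquad\text{on }\SP_N .
$$
For $\mu\in\SP_m$ and $N\ge m$, equations \eqref{eq:fp1} and \eqref{eq:fp2} give
$$
\bE_{\mu,N-m}[\varphi]=\sum_{\rho\in\cO,\ |\rho|\le m}c_\rho(N)\,\fp_\rho(\mu).
$$
The square matrix $(\fp_\rho(\mu))$, indexed by these $\rho$ and by $\mu\in\SP_m$, is invertible and does not depend on $N$. Taking $m=|\rho|$, we see that $c_\rho(N)$ agrees for all $N\ge|\rho|$ with a polynomial, which we again call $c_\rho$.

By \eqref{eq:fp3}, for $N\ge|\rho|$ we have
$$
c_\rho(N)^2\,N^{\downarrow|\rho|}\le\bE_N[\varphi^2]\le C^2(1+N)^{2K}.
$$
Letting $N\to\infty$ shows that $c_\rho=0$ whenever $|\rho|>2K$. In view of \eqref{eq:fp1}, the function $\varphi$ agrees on all of $\SP$ with the finite sum $\sum_{|\rho|\le2K}c_\rho(p_1)\fp_\rho$, which belongs to $\Gamma$.
\end{proof}

The growth condition cannot be omitted. The sum $\sum_{k\ge1}\fp_{(2k+1)}$ is finite at each $\lambda$, and by \eqref{eq:fp2} its averages do not depend on $n$. By \eqref{eq:fp3} its second moment grows faster than any polynomial, so it is not in $\Gamma$.

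\section{Open problems}\label{sec:open}

\subsection{The kernel of the average}

By Theorem~\ref{thm:main} and \eqref{eq:vanish}, the symmetric functions with polynomial $\bE_n$ form the space
$$
\Gamma\oplus\bigoplus_{d\ge1}\mathcal K_d,\qquad\mathcal K_d=\{F\in\cG\Lambda_d:\ \bE_n[F]=0\text{ for all }n\}.
$$
Subsection~\ref{subsec:kernel} gives a nonzero element of $\mathcal K_1$. We do not know generators of the $\bQ[p_1]$-modules $\mathcal K_d$.

\subsection{Ordinary partitions}

For the ordinary Plancherel measure, one can average polynomials in the power sums of the two sets of Frobenius coordinates, taken separately. Is there a congruence like Theorem~\ref{thm:cong} in that setting, and does a polynomial second moment characterize the shifted symmetric functions among these polynomials?

\end{document}
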